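# The inverse-square threshold for confinement in the nonlocal interaction equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balagué, Carrillo and Yao proved that compactly supported solutions of $\partial_t\rho=\nabla\cdot(\rho\,\nabla W*\rho)$, with $W(x)=w(|x|)$, stay in a fixed ball if $s\,w'(s)\to\infty$. We prove that $s^2w'(s)\to\infty$ suffices in every dimension, and that the exponent $2$ is optimal. The support also enters, in finite time, a ball whose radius is independent of the data. In one dimension we obtain the exact criterion $\int^\infty s\,w'(s)\,ds=\infty$ for regular tails. For Newtonian repulsion we weaken the known condition in every dimension. In the plane we reach the optimal constant and also cover particle systems.

## 1. Introduction

Let $W(x)=w(|x|)$ on $\mathbb R^N$, with $w\in C^1(0,\infty)$ and the convention $\nabla W(0)=0$. We study compactly supported probability measures solving

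$$\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v_t=-\nabla W*\rho_t. \tag{1}$$

The centre of mass is conserved, and we place it at $0$. Write $R(t)=\max\{|x|:x\in\operatorname{supp}\rho_t\}$, and let $R_0>0$ be any number with $R(0)\le R_0$. We say that $W$ *confines* if $\sup_tR(t)$ is bounded in terms of $W$ and $R_0$ only.

### Previous results

For semiconvex potentials of at most quadratic growth, Carrillo, Di Francesco, Figalli, Laurent and Slepčev [3] proved confinement when $\sqrt s\,w'(s)\to\infty$. Balagué, Carrillo and Yao [1] proved two further results.

* **(A)** In the same class, $s\,w'(s)\to\infty$ suffices.
* **(B)** Let $N\ge2$ and $W=-\mathcal N+W_{\rm att}$, where $\mathcal N$ is the Newtonian kernel, $\Delta\mathcal N=\delta_0$. Assume that $W_{\rm att}$ is radial, that $w_{\rm att}'\ge0$, and that $\Delta W_{\rm att}$ is locally integrable and bounded away from the origin. If $s^{1/N}w_{\rm att}'(s)\to\infty$, then classical solutions stay in a fixed ball. Its radius depends also on $\|\rho_0\|_\infty$.

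They observed confinement numerically for the tails $w=\log s$ and $w=\log\log s$, which (A) does not cover. They left open the case of particles with Newtonian repulsion [1, Remark 3].

To my knowledge, (A) and (B) have remained the best general conditions for (1). The later support bounds in [8] and [5] concern attraction by an external potential or by a fixed background measure.

### Solutions

A *solution* is a family $\rho_t=(X_t)_\#P$, $t\ge0$, where $(\Omega,P)$ is a probability space, $X$ is jointly measurable, $X_0$ is bounded, and

$$X_t(\omega)=X_0(\omega)+\int_0^tv_\tau(X_\tau(\omega))\,d\tau .$$

We require $(|\nabla W|*\rho_t)(X_t(\omega))$ to be bounded on each $[0,T]\times\Omega$. In particular, $R(t)$ is continuous.

This class contains the particle systems $\dot x_i=-\sum_jm_j\nabla W(x_i-x_j)$, with collisions allowed if $w'$ is bounded near $0$. It also contains the classical solutions in (B).

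The gradient-flow solutions in (A) depend continuously on their data in the Wasserstein distance, and are particle solutions when the data have finitely many atoms ([2, Theorems 2.12–2.13], [3, Section 3]). To approximate a datum, move its mass in each small cube to the barycentre of that mass. This preserves the centre of mass and does not increase $R(0)$. Hence Theorems 1 and 3 below also hold for those gradient flows.

### New results

Call $G:(0,\infty)\to[0,\infty)$ *admissible* if it is convex and

$$a(G):=\int_0^\infty s\,G(s)\,ds<\infty .$$

Such a function is nonincreasing and tends to $0$.

**Theorem 1.** Let $N\ge1$, and suppose that $w'\ge-G$ with $G$ admissible.

(a) Every solution satisfies $R(t)^3\le(8R_0/3)^3+9\,a(G)\,t$.

(b) Suppose also that
$$\liminf_{s\to\infty}s^2w'(s)>24\,a(G).$$
Then there are $R_*,c>0$, depending only on $w$ and $G$, such that every solution satisfies
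$$R(t)^3\le\max\{R_*^3,\ (8R_0/3)^3-ct\}\qquad(t\ge0).$$

Suppose that $w'\ge-Cs^{-\beta}$ near $0$ for some $0<\beta<2$, and that $w'\ge0$ on $[s_0,\infty)$. Then we may take $G=C'(s^{-\beta}-(2s_0)^{-\beta})_+$. So for every such potential, and in particular in the setting of (A),

$$s^2w'(s)\to\infty\quad\Longrightarrow\quad\text{confinement}.$$

This covers the $\log$ and $\log\log$ examples of [1]. It also covers bounded potentials with tail $-s^{-\alpha}$, $0<\alpha<1$.

The next theorem shows that the exponent $2$ cannot be increased.

**Theorem 2.** Let $f\in C^3([1,\infty))$ be positive, with $|f'|+|f''|+|f'''|\le Cf$ and $\int_1^\infty sf(s)\,ds<\infty$. There is a potential with the following properties.

* $\nabla W$ is globally Lipschitz, $w'\le0$ on $(0,2]$, $w'\ge0$ on $[2,\infty)$, and $w'=f$ on $[3,\infty)$.
* In every dimension, some solution has $\sup_tR(t)=\infty$.
* No bound on $\sup_t R(t)$ in terms of $R_0$ holds, even for particle data or for smooth data.

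Examples are $f=s^{-2-\varepsilon}$ and $f=s^{-2}(\log 2s)^{-1-\varepsilon}$. In one dimension we close the gap between Theorems 1 and 2.

**Theorem 3.** Let $N=1$. Suppose that $w'$ is bounded near $0$, that $w'(s)/s$ is positive and nonincreasing for large $s$, and that $\int^\infty s\,w'(s)\,ds=\infty$. Then $W$ confines.

Thus, let $f>0$ satisfy the derivative bounds of Theorem 2, with $f(s)/s$ nonincreasing. Consider all potentials on the line with $w'$ bounded near $0$ and $w'=f$ near infinity. They all confine **if and only if** $\int^\infty sf(s)\,ds=\infty$.

Stronger singularities are allowed if the density is bounded.

**Theorem 4.** Let $2\le\beta<N$, and suppose that $w'(s)\ge-Cs^{-\beta}$ near $0$. Put $\Lambda(s)=\log s$ if $\beta=2$, and $\Lambda(s)=s^{(\beta-2)/(N-1)}$ if $\beta>2$. Assume that $s^2w'(s)/\Lambda(s)\to\infty$. Then every solution with $\sup_t\|\rho_t\|_\infty\le M$ satisfies
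$$R(t)^3\le\max\{R_*^3,\ ((N+2)R_0)^3-t\},\qquad R_*=R_*(w,N,M).$$

**Corollary 5.** In (B), the condition $s^{1/N}w'_{\rm att}(s)\to\infty$ can be replaced by the following.

| Dimension | Sufficient condition as $s\to\infty$ |
|---|---|
| $N=2$ | $\liminf s\,w'_{\rm att}(s)>1/(2\pi)$ |
| $N=3$ | $s^2w'_{\rm att}(s)/\log s\to\infty$ |
| $N\ge4$ | $s^{(N+1)/(N-1)}w'_{\rm att}(s)\to\infty$ |

For $N=2$ the bound is independent of $\|\rho_0\|_\infty$. It also holds for particles, uniformly in their number and masses. The constant $1/(2\pi)$ for $N=2$ and the exponent $2$ for $N=3$ are optimal.

Two questions are not settled here. I do not know whether Theorem 3 holds for $N\ge2$. I also do not claim that the logarithm for $N=3$, or the exponent for $N\ge4$, is optimal in Corollary 5.

### Method

The proof in [1] couples the outermost particle to one convex moment. We instead compare all one-dimensional marginals of $\rho_t$ with a Barenblatt profile in the convex order. Comparison of all marginals in this order is the idea behind the lift zonoid order [6]. The profile is suggested by the formal porous medium limit of (1), discussed in [7] and [1, §4.3].

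At a point of contact, the convex order bounds the mass on both sides of a hyperplane. This controls the repulsion across that hyperplane.

## 2. A comparison principle

For a measure or density $\nu$ on $\mathbb R$, put
$$U_\nu(r)=\int(x-r)_+\,d\nu(x).$$
Given a solution and a unit vector $e$, let $\nu=\nu_{t,e}$ be the image of $\rho_t$ under $x\mapsto x\cdot e$. Set $U(t,e,r)=U_\nu(r)$ and

$$S(t,e,r):=\int_{x\cdot e>r}v_t\cdot e\,d\rho_t=-\iint_{y\cdot e\le r<x\cdot e}\nabla W(x-y)\cdot e\;d\rho_t(x)\,d\rho_t(y).$$

The second equality holds because $\nabla W$ is odd.

Suppose that $w'(s)\ge\kappa s-G(s)$ for $0<s\le2R(t)$, where $\kappa\ge0$ and $G\ge0$. If $z\cdot e>0$ and $|z|\le 2R(t)$, then $-\nabla W(z)\cdot e\le G(|z|)-\kappa\,z\cdot e$. Since $\nu$ is centred,
$$\iint_{y\le r<x}(x-y)\,d\nu\,d\nu=\int_{x>r}x\,d\nu .$$
Therefore

$$S(t,e,r)\le\iint_{y\cdot e\le r<x\cdot e}G(|x-y|)\,d\rho_t\,d\rho_t-\kappa\int_{x>r}x\,d\nu. \tag{2}$$

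If $G$ is nonincreasing, the double integral in (2) is at most $\iint_{y\le r<x}G(x-y)\,d\nu\,d\nu$.

**Lemma 6 (contact).** Let $\nu$ be a compactly supported probability measure on $\mathbb R$. Let $b\ge0$ be continuous and vanish for large positive $x$. Suppose that $r$ maximises $U_\nu-U_b$ among points within distance $\sigma\in(0,\infty]$ of $r$.

(i) We have $\nu(\{r\})=0$ and $\nu((r,\infty))=\int_r^\infty b$.

(ii) For finite $s\in(0,\sigma]$ and either sign,
$$\int_{\pm(x-r)>0}(s-|x-r|)_+\,d\nu\le\int_{\pm(x-r)>0}(s-|x-r|)_+\,b(x)\,dx .$$

(iii) Suppose also that $b(r)>0$, and that for some $p\ge0$ we have $b(r+u)\le(b(r)-pu)_+$ for all $u\in\mathbb R$. Then every admissible $G$ vanishing on $[\sigma,\infty)$ satisfies
$$\iint_{y\le r<x}G(x-y)\,d\nu\,d\nu\le a(G)\,b(r)^2 .$$

*Proof.* The convex function $U_\nu$ is touched from above at $r$ by the $C^1$ function $U_b+\text{const}$. So it is differentiable there, with the same derivative. Its one-sided derivatives are $-\nu([r,\infty))$ and $-\nu((r,\infty))$, which proves (i).

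The left side of (ii) equals $U_\nu(r\pm s)-U_\nu(r)\mp sU_\nu'(r)$. The right side is the same expression for $U_b$. So (ii) follows from maximality and (i).

For (iii), let $g\ge0$ be convex on $(0,\infty)$, tend to $0$ at infinity, and vanish on $[\sigma,\infty)$. Then $g(u)=\int(s-u)_+\,g''(ds)$, where $g''$ is a nonnegative measure carried by $\{0<s\le\sigma\}$. Hence (ii) holds with $g(|x-r|)$ in place of $(s-|x-r|)_+$.

Apply this first in $x$, with $g(u)=G(u+r-y)$ for fixed $y<r$. Then apply it in $y$, with $g(u)=\int_r^\infty G(x-r+u)b(x)\,dx$. We obtain

$$\iint_{y\le r<x}G(x-y)\,d\nu\,d\nu\le\int_0^\infty G(s)J(s)\,ds,\qquad J(s)=\int_0^sb(r+u)\,b(r+u-s)\,du .$$

It remains to show that $J(s)\le s\,b(r)^2$. This is clear if $p=0$. Otherwise put $d=b(r)/p$. Then

$$\frac{J(s)}{p^2}\le\int_0^s(d-u)_+(d+s-u)\,du=\begin{cases}sd^2-s^3/6,&s\le d,\\ sd^2/2+d^3/3,&s\ge d.\end{cases}$$

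Both expressions are at most $sd^2$. ∎

**Lemma 7.** Let $I$ be an interval. Let $\bar U(t,r)$ be $C^1$ on $[t_0,t_1]\times I$, with $\partial_t\bar U$ bounded. Suppose that
$$h(t)=\sup_{|e|=1,\ r\in I}\big(U(t,e,r)-\bar U(t,r)\big)$$
is finite. Then $h$ is Lipschitz. For almost every $t$, the identity
$$h'(t)=S(t,e,r)-\partial_t\bar U(t,r)$$
holds at every maximiser $(e,r)$ with $\nu_{t,e}(\{r\})=0$.

*Proof.* Velocities are bounded, so $U-\bar U$ is Lipschitz in $t$, uniformly in $(e,r)$. Hence $h$ is Lipschitz. By Fubini's theorem, almost every $t\in(t_0,t_1)$ has the following two properties: $h'(t)$ exists, and $\dot X_t=v_t(X_t)$ holds $P$-almost surely.

Fix such a $t$ and a maximiser as in the statement. Since $X_t\cdot e\ne r$ almost surely, dominated convergence gives $\partial_tU(t,e,r)=S(t,e,r)$. The function $\tau\mapsto h(\tau)-U(\tau,e,r)+\bar U(\tau,r)$ is nonnegative and vanishes at $t$. So its derivative at $t$ is zero. ∎

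Now let $b$ be a continuous even probability density supported in $[-1,1]$. Put

$$b_L(x)=L^{-1}b(x/L),\qquad c_b=\int|x|\,b(x)\,dx,\qquad \mu_L(r)=\int_r^\infty x\,b_L(x)\,dx .$$

Since $U_{b_L}(r)=\int(Lx-r)_+b(x)\,dx$, we have $\partial_LU_{b_L}=\mu_L/L$.

We say that $\rho_t$ *touches $b_L$ at $(e,r)$* if $0\le r<L$ and $U(t,e,\cdot)-U_{b_L}$ has a nonnegative global maximum at $r$. In that case Lemma 6 applies with $\sigma=\infty$, and part (i) gives

$$\int_{x>r}x\,d\nu=U_\nu(r)+r\,\nu((r,\infty))\ge U_{b_L}(r)+r\int_r^\infty b_L=\mu_L(r). \tag{3}$$

**Proposition 8.** Let $\lambda>1$. Let $L(t)>0$ be continuous and piecewise $C^1$, with $c_bL(0)\ge R_0$. Suppose that, for almost every $t$,
$$S(t,e,r)\le\frac{\dot L(t)}{L(t)}\,\mu_{L(t)}(r)$$
whenever $R(t)\le\lambda L(t)$ and $\rho_t$ touches $b_{L(t)}$ at $(e,r)$. Then $R(t)\le L(t)$ for all $t$.

*Proof.* Define $h$ as in Lemma 7, with $I=\mathbb R$ and $\bar U(t,\cdot)=U_{b_{L(t)}}$. If $h(t)\le0$, then $U(t,e,L(t))=0$ for all $e$, so $R(t)\le L(t)$. It therefore suffices to prove $h\le0$.

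Put $q=c_bL(0)$. Each $\nu_{0,e}$ is centred and supported in $[-q,q]$. So for convex $\varphi$,
$$\int\varphi\,d\nu_{0,e}\le\tfrac12\big(\varphi(q)+\varphi(-q)\big)\le\int\varphi\,b_{L(0)}\,dx .$$
The second inequality is Jensen's inequality on each half-line. Thus $h(0)\le0$.

Both measures are centred and $b$ is even, so $U-\bar U$ is invariant under $(e,r)\mapsto(-e,-r)$. It is also nonincreasing in $r$ for $r\ge L(t)$. Hence the supremum $h(t)$ is attained at some $(e,r)$ with $0\le r\le L(t)$.

If $r=L(t)$, Lemma 6(i) gives $\nu((r,\infty))=0$, and so $h(t)=0$. Therefore, whenever $h(t)>0$, the measure $\rho_t$ touches $b_{L(t)}$ at a maximiser.

Suppose that $t_0=\inf\{t:h(t)>0\}$ is finite. Then $h(t_0)\le0$, so by continuity $R\le\lambda L$ on some interval $[t_0,t_0+\delta]$. On this interval, Lemmas 6(i) and 7 and the hypothesis give $h'\le0$ almost everywhere on $\{h>0\}$. So $h\le0$ on the interval, contradicting the definition of $t_0$. ∎

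## 3. Proof of Theorem 1

Take $b(x)=\frac34(1-x^2)_+$. Direct calculation gives

$$c_b=\frac38,\qquad \mu_L(r)=\frac{3(L^2-r^2)^2}{16L^3}=\frac{L^3}{3}\,b_L(r)^2\qquad(|r|\le L).$$

The function $b_L$ is concave on its support. So the hypothesis of Lemma 6(iii) holds for $0\le r<L$, with $p=-b_L'(r)$.

Suppose that $R(t)\le\lambda L$, and that $w'(s)\ge\kappa s-\tilde G(s)$ on $(0,2\lambda L]$ with $\tilde G$ admissible. By (2), (3) and Lemma 6(iii), at every touching point

$$S\le\Big(\frac{3a(\tilde G)}{L^3}-\kappa\Big)\mu_L(r). \tag{4}$$

**(a)** Take $\kappa=0$ and $\tilde G=G$. Apply Proposition 8 with $L(t)^3=(8R_0/3)^3+9a(G)t$, for which $\dot L/L=3a(G)/L^3$.

**(b)** Choose $\lambda>1$, $K>24\lambda^3a(G)$ and $s_0>0$ such that $w'(s)\ge K/s^2$ for $s\ge s_0$. For $L>0$ put

$$\kappa=\frac{K}{(2\lambda L)^3},\qquad\tilde G(s)=G(s)+\kappa\,(2s_0-s)_+ .$$

For $s_0\le s\le2\lambda L$ we have $w'(s)\ge\kappa s$. For $s\le s_0$ we have $w'(s)\ge-G(s)\ge\kappa s-\tilde G(s)$. So (4) applies. Since $a(\tilde G)=a(G)+\frac43\kappa s_0^3$,

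$$\frac{3a(\tilde G)}{L^3}-\kappa=\frac1{L^3}\Big(3a(G)-\frac K{8\lambda^3}+4\kappa s_0^3\Big).$$

The bracket tends to a negative constant as $L\to\infty$. So there are $c,R_*>0$ such that the right side is at most $-c/(3L^3)$ for $L\ge R_*$.

Define $L(t)^3=\max\{R_*^3,(8R_0/3)^3-ct\}$. Then $\dot L/L\ge-c/(3L^3)$, and Proposition 8 completes the proof. ∎

**Remark (Morse potentials).** Estimate (4) also gives a local result for exponentially decaying forces. Let $w(s)=Ce^{-s/l}-e^{-s}$, and suppose that $L^2e^{-2L}>6Cl$ for some $L>0$. Take $\tilde G=(C/l)e^{-s/l}$, so that $a(\tilde G)=Cl$. Take $\kappa=e^{-2\lambda L}/(2\lambda L)$ with $\lambda$ close to $1$. Then the right side of (4) is nonpositive. Hence $R_0\le3L/8$ implies $R(t)\le L$ for all $t$.

## 4. Proof of Theorem 2

**The potential.** Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. On $\mathbb R$ define
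$$V(x)=\int_{|x|}^\infty\chi(s) f(s)\,ds .$$
By the hypotheses on $f$, the function $V$ is $C^4$ and $V,V',\dots,V^{(4)}$ are integrable. Hence $V''$ is bounded and $|\hat V(\xi)|\le C(1+\xi^2)^{-2}$.

Let $\psi(x)=(1-|x|)_+^2$. Its Fourier transform $\hat\psi(\xi)=4(\xi-\sin\xi)/\xi^3$ lies between two positive multiples of $(1+\xi^2)^{-1}$. The function $\psi*\psi$ is $C^2$, even, nonincreasing on $[0,\infty)$, and supported in $[-2,2]$.

Set $w=A\,\psi*\psi-V$. For large $A$,

$$(1+\xi^2)^{-2}\le\hat w(\xi)\le C(1+\xi^2)^{-2}.$$

The stated sign conditions hold, and $w'=f$ on $[3,\infty)$. Since $w''$ is bounded and $w'(0)=0$, the field $\nabla W$ is Lipschitz in every dimension. For such kernels, solutions exist, are unique, and depend continuously on the data in the $1$-Wasserstein distance [4].

**An unbounded solution.** Let $N=1$, let $\rho_0$ be uniform on $[-\frac12,\frac12]$, and let $X_t(\alpha)$ be the flow. Put
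$$H(t)=\int_{-1/2}^{1/2}\log\partial_\alpha X_t(\alpha)\,d\alpha .$$
Then $H(0)=0$, and Jensen's inequality gives $H(t)\le\log(2R(t))$. Since $\partial_t\log\partial_\alpha X_t=-(w''*\rho_t)(X_t)$, Fourier inversion yields

$$H'(t)=-\iint w''(x-y)\,d\rho_t\,d\rho_t=\frac1{2\pi}\int\xi^2\,\hat w(\xi)\,|\hat\rho_t(\xi)|^2\,d\xi .$$

Suppose that $R\le\bar R$ on $[0,T]$, with $\bar R\ge1$. Then $|\hat\rho_t(\xi)|\ge\cos1$ for $|\xi|\le1/\bar R$. So $H'\ge c\bar R^{-3}$ on $[0,T]$, with an absolute constant $c>0$. Therefore

$$cT\le\bar R^3\log(2\bar R).$$

Thus $R$ is unbounded. This also shows that the growth rate $t^{1/3}$ in Theorem 1(a) is optimal up to a logarithm.

Placing this solution on a line in $\mathbb R^N$ gives a solution in dimension $N$. Finally, approximate its initial datum by centred particle data, or centred smooth data, supported in the unit ball. A common bound for the resulting solutions would pass to the limit, which is impossible. ∎

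**Remark.** It was suggested in [1, §4.3] that the sign of $\int_{\mathbb R^N}W$ may govern confinement. For $N\ge2$ and $f=s^{-p}$ with $2<p\le N+1$, our potential tends to $0$ at infinity and has $\int_{\mathbb R^N}W=-\infty$, yet it does not confine. So a negative integral is not sufficient for measure solutions or for particles.

## 5. Proof of Theorem 3

After rescaling space, we may assume that $k(s)=w'(s)/s$ is positive and nonincreasing on $[1,\infty)$. Fix $A>0$ with $w'\ge-A$ on $(0,1]$.

The potential $W$ is locally Lipschitz and bounded below. The chain rule for $t\mapsto W(X_t(\omega)-X_t(\omega'))$ holds at almost every time. Indeed, on the set of times where the two positions coincide, both sides vanish almost everywhere. Hence the energy $\frac12\iint W(x-y)\,d\rho_t\,d\rho_t$ has derivative $-\mathcal D(t)$, where $\mathcal D(t)=\int v_t^2\,d\rho_t$. Consequently

$$\int_0^\infty\mathcal D\,dt\le E_0:=\tfrac12\Big(\sup_{(0,2R_0]}w-\inf w\Big). \tag{5}$$

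Since $\int^\infty s^2k(s)\,ds=\infty$, we can fix $n_0$ such that

$$\sum_{n=2}^{n_0}(n-1)(2n-2)\,k(2n+2)\ge8A. \tag{6}$$

For the same reason, there are arbitrarily large $L$ with

$$k(4L)\ge\kappa:=L^{-16/5}.$$

For such $L$ we have $w'(s)\ge\kappa s$ on $[1,4L]$. We take such an $L\ge\max\{8,4R_0\}$, sufficiently large in terms of $w$ and $R_0$.

We will show that $R\le2L$ on $[0,T]$ implies $R\le L$ on $[0,T]$. By continuity of $R$, this proves the theorem. So assume $R\le 2L$ on $[0,T]$.

**Step 1: near every point there is a cut where attraction wins, up to a small error.** Fix $t\le T$. Write $S(r)=S(t,1,r)$ and

$$I_j=(2j-1,2j+1],\qquad m_j=\rho_t(I_j),\qquad \mathcal A(r)=\iint_{y\le r<x,\ x-y\ge1}w'(x-y)\,d\rho_t\,d\rho_t\ge0 .$$

If $y\le2j<x$ and $x-y<1$, then both points lie in $I_j$. Thus $S(2j)\le Am_j^2-\mathcal A(2j)$.

Suppose that $m_i\ge m_j/2$ whenever $|i-j|\le n_0$. Let $x\in I_{j+i}$ and $y\in I_{j-i'}$, where $i,i'\ge1$ and $i+i'=n$. Then $2n-2<x-y<2n+2$, so $w'(x-y)\ge(2n-2)k(2n+2)$. There are $n-1$ such pairs $(i,i')$, so (6) gives $\mathcal A(2j)\ge2Am_j^2$.

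In this case, and also when $m_j\le L^{-3}$, we conclude that

$$S(2j)\le AL^{-6}-\tfrac12\mathcal A(2j). \tag{7}$$

If neither case holds, move to an index within distance $n_0$ whose cell has less than half the mass. This can happen at most $\lceil3\log_2L\rceil$ times in succession. So every $r\in\mathbb R$ lies within distance
$$\ell:=1+2n_0\lceil3\log_2L\rceil$$
of a point $2j$ satisfying (7). Since $S(r)=\int_{x>r}v_t\,d\rho_t$, it follows that

$$S(r)\le AL^{-6}+\int_{|x-r|\le\ell}|v_t|\,d\rho_t-\frac\kappa2\iint_{y<r-\ell,\ x>r+\ell}(x-y)\,d\rho_t\,d\rho_t. \tag{8}$$

**Step 2: the second moment.** Let $M_2(t)=\int x^2\,d\rho_t$. Since $\int v_t\,d\rho_t=0$, we have $\int_{-2L}^{2L}S(r)\,dr=\frac12M_2'$ for almost every $t$. Also, $s(s-2\ell)_+\ge s^2/2-2\ell^2$ for $s\ge0$, so

$$\iint_{x>y}(x-y)(x-y-2\ell)_+\,d\rho_t\,d\rho_t\ge\tfrac12M_2-\ell^2 .$$

Integrating (8) over $r\in[-2L,2L]$ therefore gives

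$$M_2'\le8AL^{-5}+4\ell\sqrt{\mathcal D}+\kappa\ell^2-\frac\kappa2M_2 .$$

By Gronwall's inequality, the Cauchy–Schwarz inequality in time, and (5),

$$M_2(t)\le R_0^2+\frac{16A}{\kappa L^5}+2\ell^2+4\ell\sqrt{E_0/\kappa}\le C\,L^{8/5}\log L \tag{9}$$

on $[0,T]$. Here $C$ depends only on $w$ and $R_0$.

**Step 3: a barrier for the tails.** Put $G(s)=(A+1)(2-s)_+$ and $a=a(G)$. Since $\kappa\le1$, we have $w'(s)\ge\kappa s-G(s)$ on $(0,4L]$. Define

$$\varepsilon=\frac{\kappa L}{4a},\qquad b(x)=\varepsilon(L-x)_+,\qquad\bar U(r)=U_b(r)=\frac\varepsilon6(L-r)_+^3 .$$

Let $h$ be as in Lemma 7, with $I=[L/4,\infty)$. Since $R_0\le L/4$, we have $h(0)\le0$.

For $r\in[L/4,L/2]$, the inequality $(x-r)_+\le x^2/(4r)$ and (9) give $U\le CL^{3/5}\log L$. On the same interval,
$$\bar U\ge\frac{\varepsilon L^3}{48}=\frac{L^{4/5}}{192a}.$$
So $U\le\bar U$ there, provided $L$ is large.

Suppose that $h(t)>0$. Since $U-\bar U$ is nonincreasing for $r\ge L$, the supremum is attained at some $(e,r)$ with $L/2<r\le L$. Lemma 6 applies with $\sigma=2$, and part (i) excludes $r=L$.

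Put $d=L-r$. Then $\nu((r,\infty))=\varepsilon d^2/2$ and $b(r)=\varepsilon d$. By (2) and Lemma 6(iii) with $p=\varepsilon$,

$$S(t,e,r)\le a\varepsilon^2d^2-\kappa\cdot\frac L2\cdot\frac{\varepsilon d^2}2=0 .$$

By Lemma 7, $h'\le0$ almost everywhere on $\{h>0\}$. So $h\le0$ on $[0,T]$. Evaluating at $r=L$ gives $R\le L$ on $[0,T]$. ∎

## 6. Singular repulsion

### Proof of Theorem 4

We apply Proposition 8 with $\lambda=2$ and
$$b(x)=\tfrac{N+1}2(1-|x|)_+^N,\qquad c_b=\frac1{N+2}.$$
Constants $C$ may depend on $w$, $\beta$, $N$ and $M$.

Fix $s_0\ge2$ with $w'>0$ on $[s_0,\infty)$. For $L\ge s_0$ put
$$\kappa=\min\Big\{1,\ \min_{s_0\le s\le4L}\frac{w'(s)}s\Big\}.$$
The function $\Lambda(s)/s^3$ eventually decreases to $0$. So the hypothesis at infinity implies

$$\kappa L^3/\Lambda(L)\to\infty\qquad\text{as }L\to\infty. \tag{10}$$

Moreover, $w'(s)\ge\kappa s-Cs^{-\beta}\mathbf 1_{s\le s_0}$ on $(0,4L]$.

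Suppose that $R(t)\le2L$ and that $\rho_t$ touches $b_L$ at $(e,r)$. Put $d=L-r$ and $m=\nu((r,\infty))=\frac12(d/L)^{N+1}$. Then

$$b_L(r)=\frac{(N+1)m}d,\qquad\mu_L(r)=m\Big(r+\frac d{N+2}\Big)\ge\frac{mL}{N+2}. \tag{11}$$

Let $0<s\le s_0$ and $\theta=(d+s)/L\le2$. Lemma 6(ii), with $2s$ in place of $s$, gives

$$\nu((r,r+s])\le\min\{m,\,2s\,b_L(r)\}\le\frac{Cms}{L\theta},$$

$$\nu([r-s,r])\le2s\sup_{[r-2s,r]}b_L\le\frac{Cs\,\theta^N}L .$$

Let $\Pi(s)$ be the $\rho_t\otimes\rho_t$ measure of the set of pairs with $y\cdot e\le r<x\cdot e$ and $|x-y|\le s$. A ball of radius $s$ has mass at most $Cs^N$, so

$$\Pi(s)\le\frac{Cms}{L\theta}\,\min\Big\{\frac{s\,\theta^N}L,\ s^N\Big\}.$$

We bound the minimum in two ways: by its first entry, and by the geometric mean of its entries with weights $1/N$ and $1-1/N$. This gives

$$\Pi(s)\le\frac{Cms^2}{L^2}\min\{1,(s/\delta)^q\},\qquad\delta=L^{-1/(N-1)},\qquad q=\frac{(N-1)^2}N .$$

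Note that $q>N-2>\beta-2$. Summing over the scales $s_j=2^{-j}s_0$, we find that the repulsive term in (2) is at most

$$C\sum_{j\ge0}s_j^{-\beta}\,\Pi(s_j)\le\frac{Cm}{L^2}\sum_{j\ge0}s_j^{2-\beta}\min\{1,(s_j/\delta)^q\}\le\frac{Cm\,\Lambda(L)}{L^2}.$$

By (2), (3) and (11),
$$S\le\Big(\frac{C\Lambda(L)}{L^3}-\kappa\Big)\mu_L(r).$$
By (10), there is $R_*\ge s_0$ such that the right side is at most $-\mu_L(r)/(3L^3)$ for $L\ge R_*$. Now apply Proposition 8 with $L(t)^3=\max\{R_*^3,((N+2)R_0)^3-t\}$. ∎

### Proof of Corollary 5

Here $w'(s)=w'_{\rm att}(s)-\gamma_Ns^{1-N}$, where $\gamma_N=1/|\mathbb S^{N-1}|$.

For $N=2$ we have $w'\ge-1/(2\pi s)$ and $s^2w'(s)\to\infty$. So Theorem 1 applies to all solutions, including particle solutions.

For $N\ge3$ we use [1, Lemma 1]. It states that, under the assumptions on $\Delta W_{\rm att}$ in (B), classical solutions of unit mass with compactly supported $W^{2,\infty}$ data satisfy
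$$\|\rho_t\|_\infty\le\max\{C(W_{\rm att}),\|\rho_0\|_\infty\}\qquad(t\ge0).$$
Theorem 4 with $\beta=N-1$ then gives the stated conditions, because $2-\frac{N-3}{N-1}=\frac{N+1}{N-1}$.

For optimality, take $w'_{\rm att}(s)=\gamma_Ns(1+s^2)^{-N/2}$. This satisfies the structural assumptions of (B), and $s^{N-1}w'_{\rm att}(s)\to\gamma_N$. The function $-s\,w'(s)$ is positive and decreasing. Consider the identity

$$\frac d{dt}\int|x|^2\,d\rho_t=-\iint_{x\ne y}|x-y|\,w'(|x-y|)\,d\rho_t\,d\rho_t. \tag{12}$$

If a classical solution stayed in a fixed ball, the right side of (12) would be bounded below by a positive constant. Its second moment would then be unbounded, a contradiction. So no classical solution stays in a fixed ball. Taking $N=2$ and $N=3$ proves the two optimality claims. ∎

**Remark (Newtonian particles for $N\ge3$).** The particle statement in Corollary 5 fails for $N\ge3$, for every smooth $W_{\rm att}$ as in (B). Start $n$ equal masses at distinct points of a line in the unit ball. They remain on the line, and they do not collide because the energy decreases.

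Suppose that $R(t)\le\bar R$ for all $t$, and order the particles as $x_1<\dots<x_n$. Then $\sum_i(x_{i+k}-x_i)\le2\bar Rk$. The Cauchy–Schwarz inequality gives
$$\sum_i(x_{i+k}-x_i)^{-1}\ge\frac{(n-k)^2}{2\bar Rk}.$$
Also, $s^{2-N}\ge(2\bar R)^{3-N}s^{-1}$ for $s\le2\bar R$. Summing over $k$, we see that the right side of (12) is at least $c\log n-C$, with $c>0$ and $C$ independent of $n$. For large $n$ this contradicts the bound on $R$.

So Newtonian particle confinement, with a radius depending only on $W$ and $R_0$, holds in the plane under the condition of Corollary 5 and fails in higher dimensions.
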